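# Exact results for the mechanism of thickness selection in polymer crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Doye and Frenkel concluded from numerical work that the thickness of a lamellar polymer crystal is selected by a fixed-point attractor lying just above the minimum stable thickness, $l_{\min}$. In this paper I analyse this mechanism without approximation in the two-dimensional Sadler-Gilmer model. At every temperature below the melting point the layer-to-layer map is a contraction, so its fixed point is unique and globally attracting. As the supercooling $\Delta T$ goes to zero, the excess thickness diverges as $\Delta T^{-1/3}$. In terms of an explicit length $\xi\propto\Delta T^{-1/3}$, the mean thickness is asymptotically $l_{\min}+0.779\,\xi$, whereas the fixed point is at $l_{\min}+1.019\,\xi$. I also obtain the limiting forms of the map and of the stem-length distribution, and the growth rate to within a bounded factor.

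## I. Introduction

Chain-folded lamellae have been studied ever since Keller's work on polyethylene in 1957 [1], and two regularities recur from one polymer to another [2]. The thickness varies as $1/\Delta T$, and is usually written as $l_{\min}+\delta l$ with $\delta l$ small. The logarithm of the growth rate, $G$, varies as $-1/\Delta T$.

These laws have been explained in several ways. The Lauritzen-Hoffman (LH) theory [3,4] attributes them to a barrier for surface nucleation. Sadler and Gilmer (SG) [5,6] attributed them to an entropic barrier associated with the rounded edge of the crystal. Doye and Frenkel [7,8], in work reviewed by Doye [9], developed a third view, which has a precursor in the work of Frank and Tosi [10]. They computed the mean thickness of a layer as a function of the thickness of the preceding layer. They found that this map has an attracting fixed point, $l^{**}$, slightly above $l_{\min}$ and close to the mean thickness. In particular, they found this behaviour in the SG model itself.

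Because the evidence is numerical, it leaves several questions open. Is there always exactly one fixed point? How far above $l_{\min}$ does it lie? Is it the same as the mean thickness? What growth law accompanies it? To my knowledge these questions have not been settled analytically for the SG model. Here I answer them for the two-dimensional version studied in Refs. [6,8,9], with no closure approximation and no cutoff on the stem length.

## II. The Sadler-Gilmer model

A crystal is a sequence of stems of integer lengths $l_1,\dots,l_n\ge1$, grown on a fixed seed of length $l_0$. Only the outermost stem is active. It gains a unit at rate 1, and it is covered by a new one-unit stem at rate 1. (Only the latter move is possible on the bare seed.) If it has length $i$ and the preceding stem has length $j$, it loses its last unit at rate $d_j(i)$.

Let $\epsilon$ be the contact energy, $\epsilon_f$ the fold energy, $T_m$ the melting temperature and $\Delta T=T_m-T>0$. With

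$$\gamma=\frac{\epsilon}{2k_BT},\qquad f=\frac{2\epsilon\,\Delta T}{k_BTT_m},\qquad \kappa=e^{-(\epsilon+\epsilon_f)/k_BT},\tag{1}$$

the rates given in Eqs. (8)–(10) of Ref. [8] are

$$d_j(1)=e^{-f}/\kappa,\qquad d_j(i)=e^{-f}\ \ (2\le i\le j),\qquad d_j(i)=e^{2\gamma-f}\ \ (i>j).\tag{2}$$

The Boltzmann weight of a stem of length $i\ge1$ is therefore

$$W_j(i)=\prod_{n=1}^i d_j(n)^{-1}=\kappa\,e^{fi-2\gamma(i-j)_+},\tag{3}$$

where $k_+=\max(k,0)$. Now $2(i-j)_+=|i-j|+(i-j)$, and the last term telescopes along the crystal. A lamella of thickness close to $l$ thus has weight $\kappa e^{fl}\sum_ke^{-\gamma|k|}$ per stem. We define $l_{\min}$ by setting this weight equal to one:

$$l_{\min}=s/f,\qquad s=\ln[\tanh(\gamma/2)/\kappa].\tag{4}$$

Unlike the flat-surface estimate of Ref. [8], this includes the entropy of the rough fold surface.

The dynamics is a random walk on a tree, in which each configuration has two children. When the growing sequence has finitely many types of element, the product is known to be a Markov chain [11–13]. The remainder of this section adapts that known representation, and the accompanying velocity formula, to unbounded stem lengths.

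Let $\phi_j(i)$ be the probability that the last unit of an outermost stem of length $i$, lying on a stem of length $j$, is never removed. Then $v_j=\phi_j(1)$ is the survival probability of a new stem. The walk is reversible, and $v_j$ is the effective conductance to infinity of the corresponding branch, when the edge entering it has unit conductance.

By Rayleigh's principle, raising edge conductances cannot lower the effective conductance [14]. Hence $v_j\ge v_1$. Moreover $v_1>0$, because a path on which all stems have one length $l$, with $\kappa e^{fl}>1$, has finite resistance. The walk is therefore transient and converges to a final, infinite crystal.

Each attachment is either permanent or is undone, which restores the earlier configuration. Thus

$$\phi_j(i)=\frac{v_i+\phi_j(i+1)}{v_i+\phi_j(i+1)+d_j(i)}.\tag{5}$$

The probability of leaving a configuration permanently by lengthening its last stem is the mean total time spent there multiplied by $\phi_j(i+1)$. For leaving it permanently by starting a new stem, the factor is $v_i$. The odds between these outcomes depend only on $i$ and $j$, so the stem lengths of the final crystal form a Markov chain.

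Let $P_j(i)$ be the probability that a stem of length $j$ is followed by one of length $i$, and let $P_j(>i)=\sum_{n>i}P_j(n)$. Then

$$P_j(>i)=\prod_{n=1}^i\frac{b_j(n)}{1+b_j(n)},\qquad b_j(i)=\frac{\phi_j(i+1)}{v_i}\le\frac1{v_1}.\tag{6}$$

In particular, every stem is finite and $P_j(1)\ge v_1/(1+v_1)$ for all $j$. By Doeblin's criterion the chain converges to a unique stationary distribution, $\pi_j$. Its mean, $\bar l$, is the thickness of the crystal.

Let $R_j(i)=\prod_{n\le i}[1-\phi_j(n)]$ be the probability that an outermost stem is eventually removed completely. Equation (5) says that $\phi_j(n)/[v_n+\phi_j(n+1)]=[1-\phi_j(n)]/d_j(n)$. Multiplying these relations gives

$$P_j(>i)=\frac{W_j(i)R_j(i)\phi_j(i+1)}{v_j},\qquad P_j(i)=\frac{W_j(i)R_j(i)\,v_i}{v_j}.\tag{7}$$

Finally, let $\tau_n$ be the time at which the $n$th permanent stem is started, and let $G=\lim n/\tau_n$. Then, almost surely,

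$$G^{-1}=\sum_j\rho_j,\qquad \rho_j=\pi_j/v_j.\tag{8}$$

To see this, note that at $\tau_n$ the process starts afresh from one unit on a stem of length $l_{n-1}$, conditioned never to remove that unit. By the ergodic theorem, $G^{-1}$ is the mean of $\tau_2-\tau_1$ when $l_0$ is drawn from $\pi$.

Consider the unconditioned process, stopped if the first unit is removed. It spends a mean time $(v_{l_0}/v_{l_n})\prod_{k\le n}P_{l_{k-1}}(l_k)$ in the configuration $(l_1,\dots,l_n)$. An instant spent there counts towards $\tau_2-\tau_1$ if stems $2,\dots,n$ are later removed but the first never is. Write $R^{(k)}=R_{l_{k-1}}(l_k)$ and divide by $v_{l_0}$ for the conditioning. This gives

$$G^{-1}=\sum_{n\ge1}\left\langle(1-R^{(1)})R^{(2)}\cdots R^{(n)}/v_{l_n}\right\rangle,$$

where the average is over the stationary chain. The series telescopes by stationarity, and its remainder vanishes because $R^{(k)}\le1-v_1$. This proves Eq. (8).

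## III. The fixed-point attractor

The map computed by Doye and Frenkel is $m(j)=\sum_i iP_j(i)$. We extend it to real $j\ge1$ by linear interpolation.

**Result 1.** *At every temperature $0<T<T_m$,*

$$0\le m(j+1)-m(j)\le\frac1{1+v_1}<1\qquad(j\ge1).$$

*Hence $m$ has exactly one fixed point, $l^{**}$, and its iterates converge to $l^{**}$ geometrically from any initial thickness.*

We shall prove the stronger statement that, for all $i\ge0$,

$$P_j(>i)\le P_{j+1}(>i),\qquad P_{j+1}(>i+1)\le\frac{P_j(>i)}{1+v_1}.\tag{9}$$

Summing over $i$ gives $m(j)\le m(j+1)\le1+m(j)/(1+v_1)$. Since $m(j)\ge1$, Result 1 follows.

The underlying fact is that $v_j$ is log-concave, which we establish by induction. Redefine survival to mean that the stem is covered by $N$ further stems before the unit in question is removed. Let $v^{(N)}_j$ be the corresponding survival probability of a new stem, with $v^{(0)}_j=1$. Equations (5)–(7) then hold with $u_i=v_i^{(N-1)}$ in place of $v_i$, except that the denominator in Eq. (7) is $u_j^+=v_j^{(N)}$.

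Suppose that $u_{i+1}/u_i$ is at least one and is non-increasing in $i$. Equation (5) can be rewritten as

$$b_j(i)=\frac{u_{i+1}}{u_i}\left[u_{i+1}+\frac{d_j(i+1)}{1+b_j(i+1)}\right]^{-1}.\tag{10}$$

The right-hand side increases with $b_j(i+1)$. Also, $d_{j+1}(i+1)\le d_j(i+1)=d_{j+1}(i+2)$ for $i\ge1$. Downward induction on $i$ therefore gives

$$b_{j+1}(i+1)\le b_j(i)\le b_{j+1}(i).\tag{11}$$

To start this induction, count it as a failure if the stem reaches length $j+M$, so that $b_j(j+M-1)=0$. Then let $M\to\infty$. The truncated probabilities converge because a success takes finitely many moves.

Equations (6) and (11) give Eq. (9) with $u_1$ in place of $v_1$. In particular, $P_j(>j)$ is non-increasing. Equations (5) and (11) show that $\phi_j(i)$ is non-decreasing in $j$. Thus $R_j(i)$ is non-increasing in both $i$ and $j$.

Next we compare the substrates $j$ and $j+1$. For $i\le j$ their detachment rates agree, and Eq. (5) gives

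$$\phi_{j+1}(i)-\phi_j(i)=\frac{[1-\phi_j(i)][1-\phi_{j+1}(i)]}{d_j(i)}\,[\phi_{j+1}(i+1)-\phi_j(i+1)].$$

At $i=j+1$ the rates differ by a factor $e^{2\gamma}$, while $\phi_j(j+2)=\phi_{j+1}(j+2)$. Hence

$$\phi_{j+1}(j+1)-\phi_j(j+1)=(e^{2\gamma}-1)\,\phi_j(j+1)\,[1-\phi_{j+1}(j+1)].$$

Combining these relations and using Eq. (7), we obtain the exact identity

$$\frac{u^+_{j+1}}{u^+_j}=1+(e^{2\gamma}-1)\,P_j(>j)\,R_{j+1}(j+1).\tag{12}$$

The right-hand side is at least one and is non-increasing, which completes the induction on $N$.

The final crystal has infinitely many stems, so as $N\to\infty$ the modified survival probabilities decrease to the true ones. Thus Eq. (9), the monotonicity of $R$, and Eq. (12) with $u^+=v$ all hold for the original model.

The contraction is not an artefact of iterating averages. By Eq. (9), crystals grown from seeds $l_0$ and $l_0'$ can be coupled so that their stem lengths remain ordered. Under this coupling $\langle|l_n-l_n'|\rangle\le|l_0-l_0'|(1+v_1)^{-n}$.

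## IV. Small supercoolings

We now fix $\epsilon$, $\epsilon_f$ and $T_m$ and let $T\to T_m$, so that $f\to0$. We assume that the fold surface free energy, $s$, is positive at $T_m$. For the parameters of Ref. [8], $k_BT_m/\epsilon=0.5$ and $\epsilon_f=0$, its value is about 1.23.

From here on $f$ is sufficiently small. The symbols $c$ and $C$ denote positive constants that are independent of $f$ and of the stem lengths, and may change from line to line. We write $X\asymp Y$ if $cY\le X\le CY$.

Define

$$\mu=4\sinh^2(\gamma/2),\qquad \xi=(\mu f)^{-1/3},\qquad x_j=(j-l_{\min})/\xi.\tag{13}$$

Let $A(x)=\mathrm{Ai}(-x)$, where Ai is the Airy function, so that $A''=-xA$. This function is positive up to its first zero, $a=2.3381\ldots$, and in that range it has a single maximum, at $a'=1.0187\ldots$.

**Result 2.** *The following hold as $T\to T_m$.*

*(i) If $j$ is drawn from $\pi$, then $x_j$ converges in distribution, and with all moments, to the density $A(x)^2/A'(a)^2$ on $x<a$. In particular,*

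$$\bar l=l_{\min}+\tfrac13a\,\xi+o(\xi).\tag{14}$$

*(ii) Uniformly for $x_j$ in compact subsets of $(-\infty,a)$,*

$$m(j)-j=\frac{2}{\mu\xi}\,\frac{A'(x_j)}{A(x_j)}+O(\xi^{-2}).\tag{15}$$

*The fixed point is*

$$l^{**}=l_{\min}+a'\xi+O(1).\tag{16}$$

*(iii) The growth rate satisfies*

$$G\asymp f^{1/6}\exp\left(-\frac Kf-\gamma a\xi\right),\tag{17}$$

*where*

$$K=\int_0^s[\gamma-p(t)]\,dt,\qquad \sinh\frac{p(t)}2=\sqrt{1-e^{-t}}\,\sinh\frac\gamma2.\tag{18}$$

The limiting density in (i) is well known in another setting. It describes an equilibrium interface pressed against a wall [15], and it is the stationary law of the Ferrari-Spohn diffusion [16,17]. In those problems the wall is imposed. The SG model has no wall, and the main task is to show that the kinetics creates one at

$$L=l_{\min}+a\xi.$$

The idea that a saturating survival probability acts as an absorbing boundary near a zero of an Airy function comes from the theory of fitness waves [18,19]. We do not rely on any of these results below.

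## V. The kinetic ceiling

We first reduce both $v$ and $\pi$ to the same difference equation. Let $r=e^{f-2\gamma}$ and $z_j=r^{-j}\rho_j$. The quantity $r^jW_j(i)$ is symmetric in $i$ and $j$. The normalization of $P_j$ and the stationarity of $\pi$ can therefore be written as

$$v_j=\sum_iW_j(i)R_j(i)\,v_i,\qquad z_j=\sum_iW_j(i)R_i(j)\,z_i.\tag{19}$$

Let $g$ stand for either $v$ or $z$, and define $\bar g$, $\theta$ and $y$ by

$$\bar g_j=\sum_{i\ge1}W_j(i)g_i,\qquad g_j=(1-\theta_j)\bar g_j,\qquad y_j=e^{-\gamma j}\bar g_j.$$

The sums converge because $v\le1$, $r<1$ and $\sum\rho_j<\infty$. Equation (19) shows that $0\le\theta_j<1$.

Explicitly, $y_j=\kappa\sum_{i\ge1}e^{-\gamma|i-j|}e^{(f-\gamma)i}g_i$, and we use this formula for $j=0$ as well. The ratios $\lambda_j=y_{j+1}/y_j$ then obey $e^{-\gamma}\le\lambda_j\le e^\gamma$, with $\lambda_0=e^\gamma$.

As is usual for solid-on-solid models [20], we invert the exponential kernel using

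$$e^{-\gamma|k+1|}+e^{-\gamma|k-1|}-2\cosh\gamma\;e^{-\gamma|k|}=-2\sinh\gamma\;\delta_{k0}.$$

Since $2\kappa\sinh\gamma=\mu e^{-s}$, we find for $j\ge1$ that

$$\nabla^2y_j=(V_j+\eta_j)y_j,\qquad V_j=\mu(1-e^{fj-s}),\qquad \eta_j=\mu e^{fj-s}\theta_j\ge0,\tag{20}$$

where $\nabla^2y_j=y_{j+1}-2y_j+y_{j-1}$. All the nonlinearity is contained in the repulsive term $\eta_j$.

For $j\le l_{\min}$ put $p_j=p(s-fj)$. Then $2\cosh p_j=2+V_j$, and $p_j$ decreases from $p_0<\gamma$. Equation (20) gives $\lambda_j\ge2\cosh p_j-1/\lambda_{j-1}$, so by induction

$$\lambda_j\ge e^{p_j}\ge1\qquad(0\le j\le n_0),\qquad n_0=\lfloor l_{\min}\rfloor.\tag{21}$$

*Saturation of the survival probability.* Take $g=v$ and $n=\lfloor l_{\min}/2\rfloor$. Since $\bar v_{n_0}\le\sum_iW_{n_0}(i)\le C/f$, Eq. (21) gives $\bar v_n\le e^{-c/f}$. By Eq. (7),

$$R_j(i)-R_j(i+1)=v_jP_j(>i)/W_j(i).\tag{22}$$

For $1\le i\le n\le j$ we have $W_j(i)\le\kappa e^s<1$ and $v_jP_j(>i)\ge v_j-\bar v_n$. Summing Eq. (22) over these $i$ gives $n(v_j-\bar v_n)\le1$. As $v$ is non-decreasing, it follows that $v_j\le Cf$ for every $j$.

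Equation (22), together with $1-R_j(1)=v_j$, also gives

$$1-R_j(i)\le Qv_j\quad(i\le j+1),\qquad Q=1+\frac1{\kappa(e^f-1)}\asymp\frac1f.\tag{23}$$

Define $J$ as the largest $j$ with $Q\bar v_j\le\frac12$. It exists because $\bar v_n$ is exponentially small and $\bar v_j$ increases to infinity. Since $\bar v_{j+1}\le e^{2\gamma}\bar v_j$, we have $\bar v_J\asymp f$.

Next we bound both sides of Eq. (12). With $R=R_j(j)$, we have $P_j(>j)\le1-P_j(j)\le1-\kappa R$ and $R_{j+1}(j+1)\le R$. Because $R(1-\kappa R)\le1/(1+\kappa)$, this gives $v_{j+1}/v_j\le e^{2\gamma-c}$. Hence

$$W_j(j+k)\,v_{j+k}\le e^{-ck}\,W_j(j)\,v_j\qquad(j\ge1,\ k\ge0).\tag{24}$$

Equations (19), (23) and (24) imply $v_J\ge\frac12\sum_{i\le J}W_J(i)v_i\ge c\bar v_J$.

For $j<J$, Eq. (23) gives $R_{j+1}(j+1)\ge\frac12$ and $P_j(>j)\ge P_j(j+1)\ge\frac12\kappa e^{-2\gamma}$. Inserting these bounds in Eq. (12), we conclude that

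$$v_{j+1}/v_j\ge e^{c}\quad(j<J),\qquad v_j\asymp f\quad(j\ge J).\tag{25}$$

Thus $v_j$ rises exponentially up to $J$ and then saturates. By Eqs. (23) and (25) and the monotonicity of $R$,

$$1-R_j(i)\le Ce^{-c[J-\max(i,j)]}\qquad\text{for all }i,j.\tag{26}$$

*The tail of the stationary distribution.* Stationarity says that $\rho_i=\sum_j\rho_jW_j(i)R_j(i)$. When $i$ increases by one, each term is multiplied by at most $e^f$, and the term $j=i$ by at most $e^{f-2\gamma}$. Therefore

$$\rho_{i+1}\le e^f\left[1-(1-e^{-2\gamma})\kappa R_i(i)\right]\rho_i.\tag{27}$$

The factor multiplying $\rho_i$ is at most $e^f$ for all $i$, and at most $e^{-c}$ for $i\le J$.

To treat longer stems, let $H=J+2M$, where $M$ is an integer to be chosen and $2fM\le1$. For $J\le n<J+M\le i$, Eqs. (7) and (25) give $P_H(i)\le Cr^{(i-H)_+}P_H(n)$, with $C$ independent of $M$. Averaging over the $M$ values of $n$ gives $P_H(i)\le(C/M)r^{(i-H)_+}$. Thus

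$$\sum_iP_H(i)e^{\gamma(i-H)}\le e^{-\gamma M}+C/M.$$

Fix $M$ so that this is at most $\frac12$. By Eq. (9), the increment $i-j$ decreases stochastically with $j$. Hence $\sum_iP_j(i)e^{\gamma(i-j)}\le\frac12$ for all $j\ge H$.

For $j\le H<i$, Eqs. (7) and (25) instead give $P_j(i)\le Cr^{i-H}P_j(H)$. The finite quantities $S_n=\sum_{i>H}\Pr(l_n=i)e^{\gamma(i-H)}$ therefore satisfy

$$S_{n+1}\le\tfrac12S_n+C\Pr(l_{n+1}=H).$$

Letting $n\to\infty$ gives $\pi_{H+k}\le Ce^{-\gamma k}\pi_H$. Combining this with Eqs. (25) and (27), we obtain, for $k\ge0$,

$$\pi_{J+k}\le Ce^{-\gamma k}\pi_J,\qquad \rho_{j+k}\le Ce^{-ck}\rho_j\quad(j\le J).\tag{28}$$

We can now bound the nonlinearity. By Eq. (19), $\theta_j$ is the average of $1-R_j(i)$ or $1-R_i(j)$ with weights $W_j(i)g_i/\bar g_j$. For $j\le J$, the weight of $i=j+k$ decays exponentially in $k\ge0$. For $g=v$ this follows from Eq. (24). For $g=z$ it follows from Eq. (28), since the weight is at most $\rho_{j+k}/\rho_j$. Take the constant $c$ in Eq. (26) to be smaller than these decay rates. Then, for both choices of $g$,

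$$\theta_j\le Ce^{-c(J-j)}.\tag{29}$$

For $j>J$ this bound is trivial.

*Comparison with the Airy function.* Fix a constant $C_0\ge0$, on which the other constants may depend, and let $1\le n\le\min(L,J+C_0)$. For $n_0\le j<n$ we use the identity

$$y_j=y_n-(n-j)(y_{n+1}-y_n)+\sum_{i=j+1}^n(i-j)\nabla^2y_i.$$

In this sum $V_i\le0$. Thus $Y_j=y_j/(n-j+1)$ satisfies

$$Y_j\le Cy_n+\sum_{i=j+1}^n(n-i+1)\eta_iY_i.$$

By Eq. (29), $\sum_{i\le n}(n-i+1)\eta_i\le C$, so the discrete Gronwall inequality gives $Y_j\le Cy_n$. As $y$ is non-decreasing up to $n_0$,

$$y_j\le C\min(n-j+1,\xi)\,y_n\qquad(0\le j\le n).\tag{30}$$

Write $A_j=A(x_j)$. For $j\le L$ we have $V_j=-\xi^{-2}x_j+O(\xi^{-4}x_j^2)$. Moreover, $A$ and its derivatives decay faster than exponentially as $x\to-\infty$. Taylor's theorem therefore gives

$$|\nabla^2A_j-V_jA_j|\le C\xi^{-4}e^{-|x_j|}.$$

The Wronskian $\Omega_j=y_{j+1}A_j-y_jA_{j+1}$ obeys $\Omega_j-\Omega_{j-1}=A_j\nabla^2y_j-y_j\nabla^2A_j$, and $|\Omega_0|\le Ce^{-c\xi^2}y_0$. Summing over $j$ and using Eq. (30) gives

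$$\Omega_n=\sum_{j=1}^n\eta_jy_jA_j+O(\xi^{-2}y_n).$$

Now $0\le A_j\le C(L-j)/\xi$ for $j\le L$. Together with Eqs. (29) and (30), this yields the central estimate

$$-\frac C{\xi^2}\le\lambda_nA_n-A_{n+1}\le\frac{C(L-n+1)}\xi\,e^{-c(J-n)}+\frac C{\xi^2}.\tag{31}$$

*The position of the ceiling.* Take $g=v$. Suppose first that $J\ge L$, and put $n=\lfloor L\rfloor$. Then $A_n\ge0\ge A_{n+1}$, so the middle term of Eq. (31) is at least $e^{-\gamma}(A_n-A_{n+1})\ge c/\xi$. The upper bound in Eq. (31) forces $J-n\le C$. Thus in all cases $J\le L+C$.

It follows that $e^{fJ}\le C$. For $0\le k\le1/f$ we then have

$$\bar v_{J+k}\le\bar v_J+Cf(k+1)\le C(k+1)\bar v_J,$$

so that $y_{J+k}/y_J\le C(k+1)e^{-\gamma k}$. Hence, for a suitable constant $C_0$, there is an $n\in[J,J+C_0]$ with $\lambda_n\le e^{-\gamma/2}$. By Eq. (21), $n>l_{\min}$.

If $n\le L$, then $A_n\ge c(L-n)/\xi$, and so

$$\lambda_nA_n-A_{n+1}=(\lambda_n-1)A_n+(A_n-A_{n+1})\le[C-c(L-n)]/\xi.$$

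The lower bound in Eq. (31) gives $L-n\le C$. This is also trivially true if $n>L$. We have therefore shown that

$$J=L+O(1).\tag{32}$$

## VI. The thickness and the growth rate

By Eq. (32), the estimate (31) holds for all $1\le n\le L$ and for both choices of $g$. Put $h_n=y_n/A_n$. If $x_n$ is bounded below and $n\le L-2$, then $A_n\asymp A_{n+1}\asymp(L-n)/\xi$. Dividing Eq. (31) by $A_{n+1}$ gives

$$\frac{h_{n+1}}{h_n}=1+O\!\left(e^{-c(L-n)}+\frac1{\xi(L-n)}\right).\tag{33}$$

These ratios are bounded above and below by positive constants, so their logarithms obey the same error bound. The errors have a bounded sum over the whole range. Over a compact subset of $x<a$ they sum to $O(1/\xi)$. On such a subset, therefore,

$$\frac{y_j}{y_{n_0}}=\frac{A(x_j)}{A(0)}\,[1+O(1/\xi)].\tag{34}$$

We also have

$$y_J\asymp y_{n_0}/\xi,\qquad y_j\le Ce^{-c|x_j|}\,y_{n_0}\quad(j\le J).\tag{35}$$

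For the last few sites below $J$ we have used $\lambda_j\asymp1$. For $x_j\le-1$ we have used Eq. (21), where $p_j\ge c/\xi$.

*The thickness distribution.* Let $y$ now refer to $g=v$ and $\tilde y$ to $g=z$. By their definitions,

$$\pi_j=r^jv_jz_j=e^{fj}(1-\theta_j)(1-\tilde\theta_j)\,y_j\tilde y_j.$$

Equations (29) and (34) show that $\pi_j/(e^sy_{n_0}\tilde y_{n_0})-A(x_j)^2/A(0)^2$ tends to zero uniformly on compact subsets of $x<a$. Equations (28) and (35) provide an exponentially decaying bound, and show that $j>J$ contributes negligibly to every moment. Dominated convergence now gives the limit law in (i), and the normalization of $\pi$ gives

$$\xi\,y_{n_0}\tilde y_{n_0}\asymp1.\tag{36}$$

The functions $A^2$ and $xA^2$ have primitives $xA^2+A'^2$ and $(x^2A^2+xA'^2-AA')/3$. The normalizing constant is thus $A'(a)^2$ and the mean is $a/3$. This proves (i).

*The fixed point.* Let $x_j$ lie in a compact subset of $(-\infty,a)$. Equations (7), (24) and (25) give $P_j(j+k)\le Ce^{-c|k|}$, so terms with $|k|>\xi^{1/2}$ are negligible in $m(j)-j$.

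For the other terms, $1-R$ and $\theta$ are $O(e^{-c\xi})$, and $\kappa e^{f(j+k)}=\tanh(\gamma/2)[1+O(\xi^{-2})]$. Equation (33) gives $\lambda_n=A_{n+1}/A_n+O(\xi^{-2})$ in the relevant range. Hence

$$P_j(j+k)=\tanh(\gamma/2)\,e^{-\gamma|k|}\left[1+\frac k\xi\frac{A'(x_j)}{A(x_j)}+O\!\left(\frac{1+k^2}{\xi^2}\right)\right].\tag{37}$$

Since $\tanh(\gamma/2)\sum_kk^2e^{-\gamma|k|}=2/\mu$, this gives Eq. (15). The function $A'/A$ has a simple zero at $a'$, so $m(j)-j$ changes sign within $O(1)$ units of $l_{\min}+a'\xi$. By Result 1 there is no other fixed point. This proves (ii).

*The growth rate.* By Eqs. (8), (28) and (29), $G^{-1}\asymp\rho_1\asymp\tilde y_0$. We must therefore follow $\tilde y$ from $j=0$ up to $l_{\min}$. For this we compare it with the WKB expression

$$B_u=(\sinh p_u)^{-1/2}\exp\int_0^up_w\,dw,$$

where $p_u=p(s-fu)$ for real $u$.

Let $n_1=\lfloor l_{\min}-\xi\rfloor$ and $D_j=l_{\min}-j$. The function $p(t)/\sqrt t$ is smooth and positive on $[0,s]$. For $j\le n_1$ it follows that $p_j\asymp(fD_j)^{1/2}$, and that the $k$th derivative of $p_u$ near $j$ is $O(p_j/D_j^k)$. Thus

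$$B_{j\pm1}/B_j=e^{\pm p_j}\left[1+\tfrac12p_j'\mp\tfrac12p_j'\coth p_j+O(D_j^{-2})\right].$$

When the two ratios are added, the terms in $p_j'$ cancel. This leaves $\nabla^2B_j=[V_j+O(D_j^{-2})]B_j$. By Eqs. (29) and (32), the term $\eta_j$ in Eq. (20) is also $O(D_j^{-2})$.

Since $B$ increases, Eq. (21) gives $\tilde y_iB_i\le\tilde y_jB_j\exp(-\sum_{k=i}^{j-1}p_k)$ for $i\le j$. The sum in the exponent is at least $(j-i)p_j$, and it is at least $cj$ when $i=0$. Summing the increments of the Wronskian as before, we find

$$|\tilde y_{j+1}B_j-\tilde y_jB_{j+1}|\le C\tilde y_0B_0+C\sum_{i=1}^j\frac{\tilde y_iB_i}{D_i^2}\le C\tilde y_jB_j\left[e^{-cj}+f^{-1/2}D_j^{-5/2}\right].$$

Up to a constant, the last bracket bounds the change in $\ln(\tilde y_j/B_j)$ at each step. Its sum over $j<n_1$ is at most $C+Cf^{-1/2}\xi^{-3/2}$, which is bounded.

Finally, $p_{n_1}\asymp1/\xi$ and $\int_{n_1}^{l_{\min}}p_u\,du=O(1)$. Using Eq. (34), we obtain

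$$\frac{\tilde y_{n_0}}{\tilde y_0}\asymp\frac{B_{n_1}}{B_0}\asymp\xi^{1/2}e^{I/f},\qquad I=\int_0^sp(t)\,dt.\tag{38}$$

On the other hand, Eqs. (32) and (35), with $\bar v_J\asymp f$, give $y_{n_0}\asymp\xi fe^{-\gamma L}$. Combining this with Eqs. (36) and (38),

$$G\asymp\frac1{\tilde y_0}\asymp\xi^{3/2}e^{I/f}\,y_{n_0}\asymp f\xi^{5/2}\,e^{I/f-\gamma L}.$$

Since $f\xi^{5/2}\asymp f^{1/6}$ and $\gamma L-I/f=K/f+\gamma a\xi$, this proves (iii).

## VII. Discussion

For the two-dimensional SG model, the attractor described in Refs. [8,9] exists and is unique at all temperatures below $T_m$. Moreover, $\bar l/l_{\min}\to1$ as $T\to T_m$. The exact analysis also changes the picture in several respects.

First, the fixed point does not stay within a few units of $l_{\min}$. The excess thickness diverges as $\Delta T^{-1/3}$, whereas in the LH theory it tends to a constant. The stem-length distribution has a width of the same order. Consequently the fixed point is not the mean thickness: $l^{**}-\bar l\sim(a'-a/3)\xi\approx0.24\,\xi$, which also diverges.

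Second, the penalty for overhanging the previous layer acts in a less direct way than one might expect. Between $l_{\min}$ and $L$, each extra unit of length raises the survival probability of the next stem by a factor close to $e^\gamma$. This cancels the bias towards thinning and leaves the nearly symmetric distribution of Eq. (37). The bias takes full effect only near and above $L$, where the survival probability saturates. Below this ceiling the map moves the thickness by only $O(1/\xi)$ per layer. Crossing the window therefore takes of order $\xi^2\propto\Delta T^{-2/3}$ layers, which is consistent with the slower convergence at higher temperatures seen in Ref. [8].

Third, Eq. (17) derives the law $\ln G\propto-1/\Delta T$, which had been observed numerically in this model [6,8]. It gives the coefficient, together with a correction that diverges as $\Delta T^{-1/3}$. Because $e^{-u}\sinh u$ is increasing, $\gamma-p(t)\le-\ln(1-e^{-t})$, and so

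$$K\le-\int_0^s\ln(1-e^{-t})\,dt<\zeta(2)=1.6449\ldots$$

The coefficient thus stays bounded however costly the folds are. By contrast, the corresponding LH coefficient is proportional to the fold surface free energy.

This bound also provides a check. When $\gamma\to\infty$ at fixed $s$, so that overhangs are forbidden, the first inequality becomes an equality. The exponent $K/f$ then agrees to leading order with that of $\prod_{j<l_{\min}}(1-e^{-fj})$. This product is the probability of a squared-off edge that Doye and Frenkel calculated under the same restriction [8].

Finally, the scope of these results should be noted. They concern the two-dimensional SG model, and I have not proved analogous statements for its three-dimensional version or for the multi-pathway model of Refs. [7,9]. Result 2 is also asymptotic and requires $\xi\gg1$. At $T=0.95\,T_m$ and $k_BT_m/\epsilon=0.5$, the conditions mainly illustrated in Ref. [8], Eq. (13) gives $\xi\approx1.6$. The quantity $0.24\,\xi$ is then less than one unit, so it is not surprising that $l^{**}$ and $\bar l$ were found there to be nearly equal.

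## References

[1] A. Keller, Phil. Mag. **2**, 1171 (1957).

[2] K. Armistead and G. Goldbeck-Wood, Adv. Polym. Sci. **100**, 219 (1992).

[3] J. I. Lauritzen and J. D. Hoffman, J. Res. Nat. Bur. Stand. **64A**, 73 (1960).

[4] J. D. Hoffman and R. L. Miller, Polymer **38**, 3151 (1997).

[5] D. M. Sadler and G. H. Gilmer, Polymer **25**, 1446 (1984).

[6] D. M. Sadler and G. H. Gilmer, Phys. Rev. Lett. **56**, 2708 (1986); Phys. Rev. B **38**, 5684 (1988).

[7] J. P. K. Doye and D. Frenkel, Phys. Rev. Lett. **81**, 2160 (1998).

[8] J. P. K. Doye and D. Frenkel, J. Chem. Phys. **110**, 7073 (1999); arXiv:cond-mat/9812088.

[9] J. P. K. Doye, *Computer simulations of the mechanism of thickness selection in polymer crystals*, arXiv:cond-mat/9910111.

[10] F. C. Frank and M. Tosi, Proc. Roy. Soc. A **263**, 323 (1961).

[11] T. Nagnibeda and W. Woess, J. Theor. Probab. **15**, 383 (2002).

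[12] P. Gaspard and D. Andrieux, J. Chem. Phys. **141**, 044908 (2014).

[13] J. Ma and P. Gagrani, *Stochastic copolymerization with finite memory and block reactions*, arXiv:2612.45304.

[14] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[15] D. B. Abraham and E. R. Smith, J. Stat. Phys. **43**, 621 (1986).

[16] P. L. Ferrari and H. Spohn, Ann. Probab. **33**, 1302 (2005).

[17] D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **336**, 905 (2015); arXiv:1403.5073.

[18] O. Hallatschek, Proc. Natl. Acad. Sci. USA **108**, 1783 (2011); arXiv:1105.5581.

[19] D. S. Fisher, J. Stat. Mech. P01011 (2013); arXiv:1210.6295.

[20] A. L. Owczarek and T. Prellberg, J. Stat. Phys. **70**, 1175 (1993).
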